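\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[A short proof of the boundary effect]{A short proof of the boundary effect on the nodal length for Arithmetic Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
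Cammarota, Klurman and Wigman found a two-term expansion for the expected nodal length of a random Dirichlet eigenfunction of the square, valid along a rich sequence of energy levels of density one. We give a short proof of their theorem.

The main step is a differential inequality for a phase function, which bounds the expected nodal length in a wavelength-size square with no loss in the spectral multiplicity. Only semi-correlations of lengths three and four then have to be counted, and a single prime factor of the energy level suffices for that. A separate short argument shows that the expansion holds along every sequence of growing multiplicity, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal length in the presence of a boundary}

The nodal line of a Laplace eigenfunction on a surface is its zero set. For the Gaussian eigenfunctions of the standard torus, known as Arithmetic Random Waves, its expected length at eigenvalue $\lambda$ is exactly $\sqrt{\lambda}/(2\sqrt2)$, see \cite{RW}, and the arithmetic of $\lambda$ is first visible in the variance \cite{KKW}. Berry \cite{Berry} predicted that a boundary lowers the expected length by a secondary term, the \emph{nodal deficiency}. This prediction was studied for the square by Cammarota, Klurman and Wigman \cite{CKW}, for small regions of the square in \cite{KS}, and for the hemisphere in \cite{CMW}. Our purpose is to simplify the proof of the first of these results.

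\subsection{Boundary-adapted Arithmetic Random Waves}

Let $S$ be the set of positive integers that are sums of two squares. We identify $\Z^2$ with $\Z[i]$, and for $n\in S$ put
\[
\Ec_n=\{\mu\in\Z^2:\ |\mu|^2=n\},\qquad N_n=|\Ec_n|,\qquad
\widehat{\nu_n}(4)=\frac1{N_n}\sum_{\mu\in\Ec_n}\cos(4\arg\mu).
\]
Let $\Ec_n^+$ consist of the $\mu\in\Ec_n$ with $\mu_1,\mu_2>0$. With $a_\mu$ independent standard Gaussians,
\[
f_n(x)=\frac4{\sqrt{N_n}}\sum_{\mu\in\Ec_n^+}a_\mu\sin(\pi\mu_1x_1)\sin(\pi\mu_2x_2)
\]
is a random Dirichlet eigenfunction of $\Qc=[0,1]^2$ with eigenvalue $\lambda_n=\pi^2n$. Let $\Lc_n$ be the length of its zero set in $\Qc$. Everything below holds whether or not $\partial\Qc$ is counted.

\begin{theorem}[{\cite[Theorem 1.1]{CKW}}]\label{thm:main}
There is a sequence $S'\subseteq S$ such that:
\begin{enumerate}[a.]
\item $S'$ has relative density $1$ in $S$.
\item The accumulation points of $\{\widehat{\nu_n}(4)\}_{n\in S'}$ fill the interval $[-1,1]$.
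\item As $n\to\infty$ in $S'$, we have $N_n\to\infty$ and
\begin{equation}\label{eq:main}
\E[\Lc_n]=\frac{\sqrt{\lambda_n}}{2\sqrt2}\left(1-\frac{1+4\widehat{\nu_n}(4)}{16N_n}+o\left(\frac1{N_n}\right)\right).
\end{equation}
\end{enumerate}
\end{theorem}

Our proof gives the remainder $O(N_n^{-2})$ along $S'$. It also leads to the following statement, which was conjectured in \cite[\S1.4]{CKW} and is, to our knowledge, new.

\begin{theorem}[Unrestricted energy levels]\label{thm:all}
The asymptotics \eqref{eq:main} holds along every sequence of $n\in S$ with $N_n\to\infty$.
\end{theorem}

\subsection{Spectral semi-correlations}

The correlation and semi-correlation sets of length $l$ are, respectively,
\[
\Rc_l(n)=\Big\{(\mu^j)\in\Ec_n^l:\ \sum_{j=1}^l\mu^j=0\Big\},\qquad
\Mc_l(n)=\Big\{(\mu^j)\in\Ec_n^l:\ \sum_{j=1}^l\mu_1^j=0\Big\}.
\]
The latter were introduced in \cite{CKW} for even $l$.

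\begin{definition}[Regular levels]
A number $n\in S$ is \emph{regular} if $|\Mc_3(n)|\le16N_n$ and $|\Mc_4(n)|\le48N_n^2$.
\end{definition}

Theorem \ref{thm:main} is immediate from the next two results, one arithmetic and one analytic.

\begin{theorem}[Abundance of regular levels]\label{thm:regular}
There is a sequence $S'\subseteq S$ of regular numbers, with properties (a) and (b) of Theorem \ref{thm:main}, along which $N_n\to\infty$.
\end{theorem}

\begin{theorem}[Explicit remainder]\label{thm:explicit}
For all $n\in S$ with $N_n\ge8$,
\[
\E[\Lc_n]=\frac{\sqrt{\lambda_n}}{2\sqrt2}\left(1-\frac{1+4\widehat{\nu_n}(4)}{16N_n}
+O\left(\frac1{N_n^2}+\frac{|\Mc_3(n)|}{N_n^3}+\frac{|\Mc_4(n)|}{N_n^4}\right)\right),
\]
with an absolute implied constant.
\end{theorem}

\subsection{Relation to earlier proofs}

We keep the general plan of \cite{CKW}, which goes back to \cite{RW}: expand the Kac--Rice density, and cover the set where this fails by squares of side about $n^{-1/2}$. In \cite[Proposition 2.5]{CKW} the contribution of one such square is bounded by $O(N_n^2/\sqrt n)$, through a long analysis of singular integrals. Klurman and Sartori \cite{KS} use instead a deterministic bound $O(N_n/\sqrt n)$ due to Sartori \cite{Sa}. In both papers the lost power of $N_n$ is recovered from semi-correlations of length greater than four. These are counted by an induction over the prime factors of $n$, after Bombieri and Bourgain \cite{BB}.

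The present proof is shorter for three reasons. First, Proposition \ref{prop:square} gives the bound $O(1/\sqrt n)$, which was predicted in \cite{CKW}, by differentiating one phase function. The phase is a vector-valued analogue of the Pr\"ufer angle of Sturm--Liouville theory. Second, as nothing is lost, lengths three and four suffice. For these, the observation of \cite{BB,CKW} that a nontrivial relation determines a prime needs to be used only once, with no induction. Third, we count zeros along lines. The density is then an elementary function of three scalars, and neither conditional covariance matrices nor a description of the degenerate set of $f_n$ is needed.

No result of \cite{CKW} or \cite{KS} is used, and we do not reprove their auxiliary theorems on semi-correlations of arbitrary length.

\section{Outline of the paper}

We first reduce Theorem \ref{thm:explicit} to Proposition \ref{prop:square} and Lemma \ref{lem:moments}, which are proved in \S\ref{sec:square} and \S\ref{sec:moments}. Theorem \ref{thm:regular} is proved in \S\ref{sec:regular}, and this completes the proof of Theorem \ref{thm:main}. The final \S\ref{sec:all} serves only Theorem \ref{thm:all}.

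We write $e(t)=e^{2\pi it}$, $\Av$ for the average over a finite set, and $du$ for the uniform probability measure on the unit circle. Let $N=N_n\ge8$ and $M=|\Ec_n^+|$, so that $M=N/4-1$ if $n$ is a square and $M=N/4$ otherwise. We replace $f_n$ by its constant multiple
\[
f(x)=\frac2{\sqrt M}\sum_{\mu\in\Ec_n^+}a_\mu\sin(\pi\mu_1x_1)\sin(\pi\mu_2x_2),
\]
and denote its zero set in $\Qc$ by $Z$.

\subsection{The Kac--Rice formula along lines}

We use two classical formulas. The first is the Kac--Rice formula in the form of Edelman and Kostlan \cite{EK}. If $\Phi:I\to\R^M\setminus\{0\}$ is smooth on an interval $I$, and $a$ is a standard Gaussian vector, then the expected number of zeros of $\langle a,\Phi\rangle$ in $I$ is
\begin{equation}\label{eq:kac}
\frac1\pi\int_I\omega\,dt,\qquad\text{where}\quad
\omega=\left|\left(\frac{\Phi}{|\Phi|}\right)'\right|
=\frac{\sqrt{|\Phi|^2|\Phi'|^2-\langle\Phi,\Phi'\rangle^2}}{|\Phi|^2}.
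\end{equation}

The second is Crofton's formula. Let $\Gamma$ be a Borel subset of a countable union of smooth plane arcs, with unit normal $\mathbf n$, and let $u$ be a unit vector. By the area formula,
\[
P_u(\Gamma):=\int_{u^\perp}\#\big(\Gamma\cap(y+\R u)\big)\,dy=\int_\Gamma|\langle u,\mathbf n\rangle|\,ds,
\]
and hence
\begin{equation}\label{eq:crofton}
\len\Gamma=\frac\pi2\int P_u(\Gamma)\,du,\qquad
\len\Gamma\le P_{(1,0)}(\Gamma)+P_{(0,1)}(\Gamma).
\end{equation}
This applies almost surely to all Borel subsets of $Z$, since every zero of a nonzero analytic function is a regular zero of the function or of one of its partial derivatives.

Define functions $\alpha,\beta,\gamma$ of $x\in\Qc$ and the unit vector $u$ by
\[
\E[f^2]=1+\alpha,\qquad
\E[(\partial_uf)^2]=\frac{\lambda_n}2(1+\beta),\qquad
\E[f\,\partial_uf]=\sqrt{\frac{\lambda_n}2}\,\gamma .
\]
The set $U=\{x\in\Qc:\alpha(x)>-1/2\}$ is open in $\R^2$, because $\alpha=-1$ on $\partial\Qc$. Applying \eqref{eq:kac} to the intervals in which lines meet $U$, and then \eqref{eq:crofton}, we get
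\begin{equation}\label{eq:density}
\E[\len(Z\cap U)]=\frac{\sqrt{\lambda_n}}{2\sqrt2}\iint\mathbf 1_U\,G,\qquad
G=\frac{\sqrt{(1+\alpha)(1+\beta)-\gamma^2}}{1+\alpha}.
\end{equation}
Here and below, $\iint$ denotes integration with respect to $dx\,du$, with $x\in\Qc$.

For $\mu\in\Ec_n^+$ put
\[
c_j=\cos(2\pi\mu_jx_j),\quad s_j=\sin(2\pi\mu_jx_j),\quad
\xi=\sqrt{2/n}\,\mu_1u_1,\quad\eta=\sqrt{2/n}\,\mu_2u_2 .
\]
The symmetry $\mu_1\leftrightarrow\mu_2$ gives $\Av_\mu(\xi^2+\eta^2)=1$. The double angle formulas then yield, with averages over $\Ec_n^+$,
\begin{equation}\label{eq:abc}
\begin{aligned}
\alpha&=\Av_\mu\,[-c_1-c_2+c_1c_2],\\
\beta&=\Av_\mu\,[(\xi^2-\eta^2)(c_1-c_2)-(\xi^2+\eta^2)c_1c_2+2\xi\eta\,s_1s_2],\\
\gamma&=\Av_\mu\,[\xi s_1(1-c_2)+\eta s_2(1-c_1)].
\end{aligned}
\end{equation}
In particular, $\alpha,\beta,\gamma$ are bounded by an absolute constant, and $|\nabla\alpha|\le4\pi\sqrt n$.

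\subsection{Singular set and moments}

The singular set $\Qc\setminus U$ is controlled by the following bound, which involves no arithmetic.

\begin{proposition}[Bound for a single square]\label{prop:square}
For every closed axis-parallel square $Q\subseteq\Qc$ of side $\delta$,
\[
\E[\len(Z\cap Q)]\le2\delta\,(1+2\delta\sqrt n).
\]
\end{proposition}

On $U$ we expand $G$, and for this we need the following moments.

\begin{lemma}\label{lem:moments}
\begin{enumerate}[a.]
\item We have $\iint\alpha=\iint\beta=0$. With $h=\Av_{\mu\in\Ec_n^+}\cos(4\arg\mu)$,
\[
\iint\alpha^2=\frac5{4M},\qquad\iint\gamma^2=\frac3{4M},\qquad
\iint(\alpha+\beta)^2=\frac{17+4h}{8M}.
\]
\item Every cubic monomial in $\alpha,\beta,\gamma$ has integral $O(N^{-2}+N^{-3}|\Mc_3(n)|)$.
\item We have $\iint(\alpha^4+\beta^4+\gamma^4)=O(N^{-4}|\Mc_4(n)|)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:explicit}}

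\begin{proof}[Proof of Theorem \ref{thm:explicit} assuming Proposition \ref{prop:square} and Lemma \ref{lem:moments}]
Divide $\Qc$ into squares of side $\delta=1/\lceil100\sqrt n\rceil$. On each of them $\alpha$ varies by at most $4\pi\sqrt2/100<1/4$. Thus $|\alpha|>1/4$ throughout any square that meets $\Qc\setminus U$, and there are at most $4^4\delta^{-2}\iint\alpha^4$ such squares. By Proposition \ref{prop:square}, each carries expected nodal length at most $3\delta$. Hence
\begin{equation}\label{eq:singular}
\E[\len(Z\setminus U)]\ll\sqrt n\iint\alpha^4 .
\end{equation}

Next, there is a fixed cubic form $C$ such that, for all $x\in\Qc$ and all $u$,
\begin{equation}\label{eq:taylor}
\mathbf 1_U\,G=1+\frac{\beta-\alpha}2+\frac{\alpha^2-\gamma^2}2-\frac{(\alpha+\beta)^2}8
+C(\alpha,\beta,\gamma)+O(\alpha^4+\beta^4+\gamma^4).
\end{equation}
Where $|\alpha|,|\beta|,|\gamma|\le1/4$, this is Taylor's theorem. Elsewhere it holds because $\mathbf 1_UG$ and the polynomial on the right are both bounded.

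By Lemma \ref{lem:moments}(a), the terms of degree at most two in \eqref{eq:taylor} integrate to
\[
1+\frac1M\left(\frac14-\frac{17+4h}{64}\right)=1-\frac{1+4h}{64M}
=1-\frac{1+4\widehat{\nu_n}(4)}{16N}+O(N^{-2}),
\]
since $M=N/4+O(1)$ and $h=\widehat{\nu_n}(4)+O(1/N)$. Parts (b) and (c) bound the remaining terms, as well as \eqref{eq:singular}. Adding \eqref{eq:density} and \eqref{eq:singular} gives the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:square}: a phase for random sine sums}\label{sec:square}

\begin{lemma}\label{lem:phase}
Let $0<k_1,\dots,k_M\le\Lambda$, let $b_1,\dots,b_M$ be real and not all zero, and let $a_j$ be independent standard Gaussians. The expected number of zeros of $\sum_ja_jb_j\sin(k_jt)$ in a compact interval $I$ is at most $1+2\Lambda|I|/\pi$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:square} assuming Lemma \ref{lem:phase}]
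On all but finitely many horizontal or vertical lines through $Q$, the function $f$ is a sine sum as in the lemma, with $\Lambda=\pi\sqrt n$. So for $u=(1,0)$ and $u=(0,1)$ we have $\E[P_u(Z\cap Q)]\le\delta(1+2\delta\sqrt n)$. Now use the inequality in \eqref{eq:crofton}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Normalise so that $\sum b_j^2k_j^2=1$. With $\Phi(t)=(b_j\sin(k_jt))_j$ and $D=\operatorname{diag}(k_j)$,
\[
|\Phi'|^2+|D\Phi|^2=1,\qquad\langle\Phi,\Phi'\rangle'=|\Phi'|^2-|D\Phi|^2 .
\]
Where $r=|\Phi|$ is positive, put $\kappa=|D\Phi|/r\in(0,\Lambda]$, and let $\omega$ be as in \eqref{eq:kac}. Since $\langle\Phi,\Phi'\rangle=rr'$ and $|\Phi'|^2=r'^2+r^2\omega^2$, the two identities become
\[
1-r'^2=r^2(\omega^2+\kappa^2),\qquad r''=r(\omega^2-\kappa^2).
\]
Hence the phase $\theta=\arcsin r'\in(-\pi/2,\pi/2)$ satisfies
\begin{equation}\label{eq:phase}
\theta'=\frac{\omega^2-\kappa^2}{\sqrt{\omega^2+\kappa^2}}
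=\sqrt{\omega^2+\kappa^2}-\frac{2\kappa^2}{\sqrt{\omega^2+\kappa^2}}\ \ge\ \omega-2\Lambda .
\end{equation}

If $\Phi(t_0)=0$, then $|\Phi'(t_0)|=1$. So $t_0$ is an isolated zero of $\Phi$, and $r'=\langle\Phi/r,\Phi'\rangle$ tends to $-1$ from the left and to $1$ from the right. That is, $\theta$ jumps upwards by $\pi$ at $t_0$.

Let $J$ be the number of zeros of $\Phi$ in $I$. After an arbitrarily small enlargement of $I$, none of them is an endpoint. The increment of $\theta$ across $I$ is at most $\pi$, so integrating \eqref{eq:phase} between the jumps gives
\[
\pi J+\int_I\omega\,dt-2\Lambda|I|\le\pi .
\]
By \eqref{eq:kac}, applied between the zeros of $\Phi$, the expected number of zeros of $\langle a,\Phi\rangle$ in $I$ equals $J+\frac1\pi\int_I\omega\,dt$. The lemma follows.
\end{proof}

\section{Proof of Lemma \ref{lem:moments}: the correction term and the remainder}\label{sec:moments}

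\begin{proof}
Fix $u$. In \eqref{eq:abc}, the term indexed by $\mu$ is a combination, with bounded coefficients, of the exponentials $e(\langle k,x\rangle)$ with the eight nonzero frequencies
\[
k=(\pm\mu_1,0),\quad(0,\pm\mu_2),\quad(\pm\mu_1,\pm\mu_2).
\]
Call $\mu$ the \emph{parent} of these $k$. As $\mu_1^2+\mu_2^2=n$, any nonzero coordinate of $k$ determines its parent. Thus $\alpha,\beta,\gamma$ have mean zero on $\Qc$, their Fourier coefficients are $O(1/N)$, and terms with different $\mu$ are orthogonal.

(a) The functions $c_j,s_j$ have mean square $1/2$, and the products $c_1c_2$, $c_1s_2$, $s_1c_2$, $s_1s_2$ have mean square $1/4$. All eight are mutually orthogonal. This gives
\[
M\int_\Qc\alpha^2\,dx=\frac54,\qquad M\int_\Qc\gamma^2\,dx=\frac34\Av_\mu\,(\xi^2+\eta^2)=\frac34,
\]
and
\begin{align*}
M\int_\Qc(\alpha+\beta)^2\,dx
&=\Av_\mu\Big[1+(\xi^2-\eta^2)^2+\tfrac14(1-\xi^2-\eta^2)^2+\xi^2\eta^2\Big]\\
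&=\tfrac34+\Av_\mu\Big[\tfrac54(\xi^4+\eta^4)-\tfrac12\xi^2\eta^2\Big].
\end{align*}
Since $\int u_j^4\,du=3/8$ and $\int u_1^2u_2^2\,du=1/8$, we have, with $\varphi=\arg\mu$,
\[
\int(\xi^4+\eta^4)\,du=\frac{3(3+\cos4\varphi)}8,\qquad
\int\xi^2\eta^2\,du=\frac{1-\cos4\varphi}{16}.
\]
Therefore $M\iint(\alpha+\beta)^2=\frac34+\frac{15(3+h)}{32}-\frac{1-h}{32}=\frac{17+4h}8$.

(b) The integral is $O(N^{-3})$ times the number of triples of frequencies with sum zero. The triples whose first coordinates are all nonzero number $O(|\Mc_3(n)|)$, and by symmetry the same is true for the second coordinates. In any other triple, each nonzero coordinate is cancelled by exactly one other. Each of the three frequencies then shares its parent with another one, so all three have the same parent. This leaves $O(N)$ triples.

(c) Split each of $\alpha,\beta,\gamma$ into the part with $k_1\ne0$ and the part with $k_1=0$, where $k_2\ne0$. In either part there are $O(|\Mc_4(n)|)$ quadruples of frequencies with sum zero, so its fourth moment is $O(N^{-4}|\Mc_4(n)|)$.
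\end{proof}

\section{Proof of Theorem \ref{thm:regular}: one prime factor suffices}\label{sec:regular}

Call a prime $p\equiv1\pmod4$ \emph{split}, and for each such $p$ fix a Gaussian prime $\varpi_p$ with $|\varpi_p|^2=p$.

\begin{lemma}\label{lem:prime}
For every $m\in S$, the number $mp$ is regular for all but at most $2N_m^4$ split primes $p$.
\end{lemma}

\begin{proof}
The coordinates of $\varpi_p$ are coprime, so a line through the origin contains $\varpi_p$ for at most one $p$. For each nonzero sum $s$ of three or four elements of $\Ec_m$, discard the prime $p$, if there is one, with $\Re(\varpi_ps)=0$. At most $2N_m^4$ primes are discarded.

Let $p$ be any other split prime. If $\mu\in\Ec_{mp}$, then $\varpi_p\mid\mu\bar\mu$, so $\mu$ or $\bar\mu$ equals $\varpi_pw$ for some $w\in\Ec_m$. In both cases $\mu_1=\Re(\varpi_pw)$. Choosing one such $w$ for each $\mu$ defines a map that is at most two-to-one. For $l=3,4$ it sends a semi-correlation to a tuple with $\Re(\varpi_p\sum_j w^j)=0$, and hence with $\sum_j w^j=0$. Therefore
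\[
|\Mc_l(mp)|\le2^l|\Rc_l(m)|\qquad(l=3,4).
\]
Two distinct circles meet in at most two points, so a nonzero vector is the sum of at most two ordered pairs from $\Ec_m$. This gives $|\Rc_3(m)|\le2N_m$ and $|\Rc_4(m)|\le3N_m^2$. Finally, $N_m\le N_{mp}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
\emph{Density.} By Landau's theorem, $|S\cap[1,X]|\asymp X/\sqrt{\log X}$; see \cite{MV} for this and the other standard estimates used here. Let $X$ be large and $Y=\exp\sqrt{\log X}$. By Lemma \ref{lem:prime}, the number of irregular $n\in S\cap[1,X]$ with a split prime factor $p>Y$ is at most
\[
2\sum_{m\le X/Y}N_m^4\ll\sum_{m\le X/Y}\tau(m)^4\ll\frac XY(\log X)^{15},
\]
where $\tau$ is the divisor function. An element of $S$ with no such factor is a square times a product of distinct primes $p\le Y$. By Rankin's trick with $\sigma=1-1/\log Y$, the number of these up to $X$ is at most
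\[
X^\sigma\zeta(2\sigma)\prod_{p\le Y}(1+p^{-\sigma})
\ll\frac XY\prod_{p\le Y}\Big(1+\frac3p\Big)\ll\frac XY(\log Y)^3 .
\]
Hence the regular numbers have density $1$ in $S$.

It is also standard that $N_n\to\infty$ along a sequence of density $1$ in $S$. Indeed, if $N_n\le K$, then $n$ is a square times a product of at most $K$ primes. There are $O_K(X(\log\log X)^K/\log X)$ such $n\le X$, and one lets $K$ grow slowly enough. Let $S_0$ consist of the regular members of this sequence.

\emph{Accumulation points.} As in \cite{CKW}, we use one prime to adjust $\widehat{\nu_n}(4)$. Write $\varphi_p=\arg\varpi_p$. If $n$ is a product of $r$ distinct split primes, the arguments of the points of $\Ec_n$ are the sums $\sum_{p\mid n}\pm\varphi_p$ plus multiples of $\pi/2$. Thus
\[
N_n=2^{r+2},\qquad\widehat{\nu_n}(4)=\prod_{p\mid n}\cos4\varphi_p .
\]
By Hecke's theorem \cite{Hecke}, every open sector at the origin contains infinitely many Gaussian primes. So every open subinterval of $[-1,1]$ contains $\cos4\varphi_p$ for infinitely many split $p$.

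Let $(t_r)_{r\ge1}$ be a dense sequence in $[-1,1]$. Choose a product $m$ of $r$ distinct split primes with $\widehat{\nu_m}(4)>1-1/r$. Lemma \ref{lem:prime} excludes only finitely many primes, so there is a split $p\nmid m$ such that $n_r=mp$ is regular and $|\cos4\varphi_p-t_r|<1/r$. Then $N_{n_r}=2^{r+3}$ and $|\widehat{\nu_{n_r}}(4)-t_r|<2/r$. The sequence $S'=S_0\cup\{n_r:r\ge1\}$ has all the required properties.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:all}: unrestricted energy levels}\label{sec:all}

Here we use one further input, the bound
\begin{equation}\label{eq:BB}
|\Rc_6(m)|\ll N_m^{7/2}\qquad\text{for all }m\in S,
\end{equation}
which Bombieri and Bourgain \cite{BB} deduced from the Szemer\'edi--Trotter theorem. (The recent preprint \cite{XZ} lowers the exponent to $3$; any exponent below $4$ would serve.) We pass from correlations to semi-correlations by a large values argument of Hal\'asz--Montgomery type.

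\begin{proof}
Let $F(t)=\Av_{\mu\in\Ec_n}e(t\mu_1)$. This is a real function with $|F|\le1$, and $\int_0^1F^l\,dt=N^{-l}|\Mc_l(n)|$; in particular $\int_0^1F^2\,dt\le2/N$. Fix $0<\varepsilon<1$, and let $b>0$ be the measure of $B=\{t\in[0,1]:|F(t)|>\varepsilon\}$. Then
\[
N^{-l}|\Mc_l(n)|\le\frac{2\varepsilon}N+b\qquad(l=3,4).
\]
By Theorem \ref{thm:explicit}, it suffices to prove that $b=O_\varepsilon(N^{-5/4})$.

Let $K=\lceil16/\varepsilon^2\rceil$, and assume that $N\ge K$. We claim that $n=dm$, where $d,m\in S$ satisfy $N_d\ge K$, $N_m\ge N/K^3$ and
\begin{equation}\label{eq:factor}
\Big|F(t)-\Av_{z\in\Ec_d,\ w\in\Ec_m}e\big(t\Re(zw)\big)\Big|\le\frac2K\qquad\text{for all }t.
\end{equation}
Recall that $N=4\prod_j(e_j+1)$, where $p_j^{e_j}$ are the exact powers of the split primes dividing $n$. If some $e_j\ge K^2$, take $d=p_j^K$. Each $z\Ec_m$ is then a subset of $\Ec_n$ of relative size $1-K/(e_j+1)\ge1-1/K$, and the claim follows. Otherwise take $d=p_1^{e_1}\cdots p_i^{e_i}$ with the least $i$ for which $N_d\ge K$, so that $N_d\le K^3$. As $d$ and $m$ are now coprime, multiplication maps $\Ec_d\times\Ec_m$ four-to-one onto $\Ec_n$, and the claim follows again.

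Put $g(k)=\int_B\operatorname{sgn}(F(t))\,e(kt)\,dt$, so that $|g|\le b$. By \eqref{eq:factor} we have $|\Av_{z,w}g(\Re(zw))|\ge\varepsilon b/2$. The Cauchy--Schwarz inequality in $w$ gives
\[
\Av_{z,z'\in\Ec_d}\ \Av_{w\in\Ec_m}g(\Re(zw))\,\overline{g(\Re(z'w))}\ \ge\ \frac{\varepsilon^2b^2}4 .
\]
The pairs with $z'=\pm z$ contribute at most $2b^2/K\le\varepsilon^2b^2/8$. So for some pair with $z'\ne\pm z$, the inner average has modulus at least $\varepsilon^2b^2/8$. For this pair, define the real function
\[
H(t,t')=\Av_{w\in\Ec_m}e\big(t\Re(zw)-t'\Re(z'w)\big).
\]
The definition of $g$ and H\"older's inequality yield
\[
\frac{\varepsilon^2b^2}8\le\int_{B\times B}|H|\,dt\,dt'
\le b^{5/3}\Big(\int_{[0,1]^2}H^6\,dt\,dt'\Big)^{1/6}.
\]
Since $z$ and $z'$ are linearly independent over $\R$, the equations $\Re(zs)=\Re(z's)=0$ force $s=0$. The last integral therefore equals $N_m^{-6}|\Rc_6(m)|$, which is $O(N_m^{-5/2})$ by \eqref{eq:BB}. Hence $b\ll\varepsilon^{-6}N_m^{-5/4}\ll_\varepsilon N^{-5/4}$, as required.
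\end{proof}

\end{document}
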